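\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\C}[1]{{\mathcal #1}}
\newcommand{\OP}{\operatorname}

\begin{document}

\title{Entropy, quasimorphisms and random arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact oriented surface. Brandenbursky and Marcinkowski proved that each of the groups $\OP{Diff}(S,\OP{area})$, $\OP{Diff}_0(S,\OP{area})$ and $\OP{Ham}(S)$ carries an infinite dimensional space of homogeneous quasimorphisms which are Lipschitz with respect to the topological entropy.

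We give a short proof, which is the same for all three groups and all surfaces. It rests on one inequality, obtained by counting the crossings of two random arcs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Let $f$ be a continuous self-map of a compact metric space. Denote by $M_f(p,\epsilon)$ the least number of orbit segments of length $p$ needed to approximate every such segment to within $\epsilon$. The topological entropy of $f$ is
$$h(f)=\lim_{\epsilon\to0}\limsup_{p\to\infty}\frac{\log M_f(p,\epsilon)}{p}.$$
It is invariant under conjugation, and finite for smooth maps of compact manifolds. All logarithms are taken to base two.

Let $S$ be a compact connected oriented surface with an area form $\omega$, scaled to have total area one. We write $\OP{Diff}(S,\OP{area})$ for the group of $C^\infty$ diffeomorphisms which preserve $\omega$ and are the identity near $\partial S$. Its subgroup $\OP{Diff}_0(S,\OP{area})$ consists of the elements isotopic to the identity. The smaller subgroup $\OP{Ham}(S)$ consists of the time-one maps of Hamiltonians compactly supported in the interior of $S$.

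A real function $\phi$ on a group $G$ is a quasimorphism if its defect
$$\sup_{f,g\in G}|\phi(fg)-\phi(f)-\phi(g)|$$
is finite, and it is homogeneous if it restricts to a homomorphism on each cyclic subgroup. The homogeneous quasimorphisms form a vector space $Q(G)$. The homogenization $\lim_p\phi(g^p)/p$ of a quasimorphism $\phi$ belongs to $Q(G)$ and differs from $\phi$ by at most the defect, see \cite{Cal}. Our aim is a simple proof of the main result of \cite{BM}.

\begin{maintheorem}[Brandenbursky--Marcinkowski]\label{T:main}
Let $G$ be one of the groups $\OP{Diff}(S,\OP{area})$, $\OP{Diff}_0(S,\OP{area})$, $\OP{Ham}(S)$. Then $Q(G)$ has an infinite dimensional subspace in which every $\Psi$ satisfies
$$|\Psi(f)|\leq C_\Psi\, h(f)\qquad\text{for all } f\in G,$$
with a constant $C_\Psi>0$ depending only on $\Psi$.
\end{maintheorem}

The proof in \cite{BM}, inspired by Gambaudo--P\'ecou \cite{GP}, averages the quasimorphisms of Bestvina--Fujiwara \cite{BF} over a configuration space, in the manner of Gambaudo--Ghys \cite{GG} and Polterovich \cite{Pol}. It then applies Yomdin's theorem \cite{Yom}. We keep the idea of averaging, and the theorems of Bestvina--Fujiwara and Yomdin remain the two deep inputs. What we replace is the work in between.

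In \cite{BM} this work begins with a cocycle with values in a mapping class group, built from a section of an evaluation map, and continues in three separate parts. Integrability is checked on generators, using the simplicity of $\OP{Ham}(S)$, the flux homomorphism and the braids traced by Morse flows. The entropy bound uses a specially built metric on the punctured surface and Poincar\'e recurrence. Non-triviality uses a polynomial in the areas of certain regions, with further arguments depending on the genus, the group and the boundary.

None of these steps is needed here. Choose five random points $x_1,\dots,x_5$, and compare the image under $f$ of the geodesic $[x_1,x_2]$ with the geodesic $[f(x_3),f(x_4)]$. A Bestvina--Fujiwara function of these two arcs grows at most logarithmically in the number of their crossings. Since $f$ preserves area, the second arc is a random geodesic \emph{independent of the first}, so Crofton's formula controls the mean number of crossings. The resulting inequality, Proposition \ref{P:key}, does all three jobs. It gives integrability, it gives the Lipschitz bound, and it bounds the error term in the proof of non-triviality.

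Several ingredients have earlier sources. The halving argument in Lemma \ref{L:log} is a version for arcs of the one behind Hempel's inequality \cite{Hem}; Bavard--Calegari--Walker \cite{BCW} combine such an argument with Yomdin's theorem to bound translation lengths in the ray graph. Crofton's formula and Yomdin's theorem are used together by \c{C}ineli--Ginzburg--G\"urel \cite{CGG}, and inequality \eqref{E:yomdin} is essentially one half of Kozlovski's formula \cite{Koz}. Testing averaged quasimorphisms on maps which fix large discs is due to Ishida \cite{Ish}. Integrability is a by-product of a geometric estimate in \cite{BMS} as well, there for the $L^1$-metric. Corollary \ref{C:BF} is close to \cite[Corollary 4.4]{FW}. For quasimorphisms built from graphs of actual curves see \cite{BHW,JW}, and for a recent analogue of Theorem \ref{T:main} in degree three, based on the cocycle of \cite{BM}, see \cite{Bra}.

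\section{Quasimorphisms on groups of surface diffeomorphisms}\label{S:qm}

Let $\Sigma$ be the closed surface obtained by gluing a disc to each boundary component of $S$. Let $\mu$ be the probability measure on $\Sigma$ which is given by $\omega$ on $S$ and vanishes on these discs. We work with the group $\C D$ of orientation preserving diffeomorphisms of $\Sigma$ which preserve $\mu$. Extension by the identity embeds $\OP{Diff}(S,\OP{area})$ in $\C D$ and does not change the entropy.

\subsection{Quasi-cocycles on arcs}\label{SS:arcs}

Let $x\subset\Sigma$ be a set of five points. An \emph{arc} of $(\Sigma,x)$ is an unoriented embedded arc which joins two distinct points of $x$ and misses the other three. Let $\C A(x)$ be the set of arcs up to isotopy relative to $x$.

Fix a set $z$ of five points in the interior of $S$. Let $\Gamma$ be the orientation preserving mapping class group of $(\Sigma,z)$, where the points may be permuted. By the classification of surfaces \cite[Section 1.3]{FM}, $\Gamma$ is transitive on $\C A(z)$ and has finitely many orbits on pairs of arcs with disjoint interiors.

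A \emph{quasi-cocycle} is a $\Gamma$-invariant function $q\colon\C A(z)\times\C A(z)\to\B R$ such that, for some $D>0$ and all $a,b,c$,
\begin{equation}\label{E:qc}
|q(a,b)+q(b,c)-q(a,c)|\leq D.
\end{equation}
Quasi-cocycles form a vector space $Z$. For $q\in Z$, the function $\xi\mapsto q(a,\xi a)$ is a quasimorphism on $\Gamma$ of defect at most $D$. By \eqref{E:qc} and invariance, its homogenization $\psi$ does not depend on $a$, and for all $a,b$ and $p\geq1$
\begin{equation}\label{E:psi}
|q(b,\xi^pa)-q(b,a)-p\,\psi(\xi)|\leq 2D.
\end{equation}
In particular, $\psi(\xi)=0$ if $\xi$ fixes an arc.

Any five points $x$ can be carried to $z$ by an orientation preserving diffeomorphism of $\Sigma$. This transports $q$ to a function $q_x$ on $\C A(x)\times\C A(x)$, and $\psi$ to a function $\psi_x$ on the orientation preserving diffeomorphisms which fix $x$. By $\Gamma$-invariance, the choice of diffeomorphism is immaterial. Hence, for every orientation preserving diffeomorphism $\theta$,
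\begin{equation}\label{E:nat}
q_{\theta(x)}(\theta a,\theta b)=q_x(a,b),\qquad
\psi_{\theta(x)}(\theta f\theta^{-1})=\psi_x(f).
\end{equation}

\subsection{Random configurations}

Let $X=\Sigma^5$, with the product measure $\nu=\mu^5$. The diagonal action of $\C D$ preserves $\nu$. We use the same letter for a point of $X$ and for the set of its coordinates.

Fix a Riemannian metric on $\Sigma$. Let $\Omega\subset X$ consist of those $x$ with distinct coordinates for which $x_2$ is not a cut point of $x_1$, $x_4$ is not a cut point of $x_3$, and the minimizing geodesics
$$\alpha_x=[x_1,x_2],\qquad \beta_x=[x_3,x_4]$$
are arcs of $(\Sigma,x)$. The set $\Omega$ is open and has full measure. For $q\in Z$ and $f\in\C D$ put
$$u_f(x)=q_{f(x)}\bigl(\beta_{f(x)},\,f\alpha_x\bigr).$$
This function is defined on the open set $\Omega\cap f^{-1}(\Omega)$ of full measure. There the two arcs vary smoothly with $x$, so $u_f$ is locally constant by isotopy extension and \eqref{E:nat}. In particular it is measurable.

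The following estimate is proved in Section \ref{S:crossings}, which does not use the rest of the present section.

\begin{proposition}\label{P:key}
For each $q\in Z$ there is $C>0$ with the following property. For every $f\in\C D$ the function $u_f$ is integrable, and for every measurable $E\subset X$
$$\limsup_{p\to\infty}\frac1p\int_E|u_{f^p}|\,d\nu\leq C\,\nu(E)\,h(f).$$
\end{proposition}

\subsection{Definition of $\C G$}

\begin{lemma}\label{L:qm}
The function $\Phi(f)=\int_Xu_f\,d\nu$ is a quasimorphism on $\C D$.
\end{lemma}

\begin{proof}
Let $f,g\in\C D$. For almost every $x$, put $y=g(x)$ and $t=q_{f(y)}(\beta_{f(y)},f\beta_y)$. Apply \eqref{E:qc} twice, with $f\beta_y$ as the middle arc, and use \eqref{E:nat}. This gives
$$|u_{fg}(x)-t-u_g(x)|\leq D,\qquad |u_f(y)-t-u_{\OP{id}}(y)|\leq D.$$
Subtract and integrate. Since $g$ preserves $\nu$, we obtain
$$|\Phi(fg)-\Phi(f)-\Phi(g)+\Phi(\OP{id})|\leq2D.\qedhere$$
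\end{proof}

Let $\C G(q)$ be the homogenization of $\Phi$. The map $\C G\colon Z\to Q(\C D)$ is linear, and Proposition \ref{P:key} with $E=X$ reads
\begin{equation}\label{E:lip}
|\C G(q)(f)|\leq C\,h(f).
\end{equation}

\subsection{Non-vanishing Theorem}

For an arc $a$ of $(\Sigma,z)$, let $\partial a$ be the boundary of a small disc neighborhood of $a$. The Dehn twists about all the curves $\partial a$ generate a normal subgroup $N$ of $\Gamma$.

\begin{theorem}\label{T:nonzero}
For every $\xi\in N$ there is a family $f_\epsilon\in\OP{Ham}(S)$ such that, for every $q\in Z$,
$$\lim_{\epsilon\to0}\C G(q)(f_\epsilon)=\frac{5!}{5^5}\,\psi(\xi).$$
\end{theorem}

\begin{proof}
We represent $\xi$ by a map which fixes five small discs. Then we inflate the discs by a conjugation, which does not change the entropy.

\textbf{Step 1.} Every arc can be pushed off the discs glued to $S$. So $\xi$ is represented by a product $f_0=T_1\cdots T_r$, where $T_j$ is an area-preserving Dehn twist, left or right, supported in a closed annulus $K_j$ which misses $z$ and lies in an open disc $\Delta_j\subset\OP{int}S$. Let $K=\bigcup K_j$. Around the points of $z$ choose open discs $V_1,\dots,V_5$ with disjoint closures contained in $\OP{int}S\setminus K$.

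Given $\epsilon>0$, choose a smooth function $\rho>0$ on $S$ which equals $1$ near $\partial S$, is constant on $K$, and satisfies
$$\int_S\rho\,\omega=1,\qquad\int_{V_i}\rho\,\omega>\frac15-\epsilon\quad(i=1,\dots,5).$$
(Start from a function with the first two properties and a very small integral, and add a bump in each $V_i$.) By Moser's theorem \cite{Mos} there is a diffeomorphism $\theta$ of $S$, equal to the identity near $\partial S$, with $\theta^*\omega=\rho\,\omega$.

Since $\rho$ is constant on $K$, each $T_j$ preserves $\rho\,\omega$. Thus $\theta T_j\theta^{-1}$ preserves $\omega$ and has compact support in the open disc $\theta(\Delta_j)$. Such a map is Hamiltonian: it is isotopic to the identity with compact support in the disc \cite{Sma}, the isotopy can be made area-preserving \cite{Mos}, and $H^1_c(\B R^2)=0$. Therefore
$$f_\epsilon=\theta f_0\theta^{-1}\in\OP{Ham}(S),\qquad h(f_\epsilon)=h(f_0).$$
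The map $f_\epsilon$ is the identity on the discs $U_i=\theta(V_i)$, and $\mu(U_i)\to\frac15$ as $\epsilon\to0$.

\textbf{Step 2.} Write $f=f_\epsilon$ and $U=\bigcup U_i$. Let $x\in U^5\cap\Omega$. Then $f(x)=x$, so \eqref{E:psi} gives
$$|u_{f^p}(x)-u_{\OP{id}}(x)-p\,\psi_x(f)|\leq2D.$$
If two coordinates of $x$ lie in the same disc $U_i$, then $f$ fixes an arc joining them, and $\psi_x(f)=0$. Otherwise each disc contains exactly one coordinate, and some diffeomorphism supported in $U$ carries $\theta(z)$ to $x$. It commutes with $f$, so by \eqref{E:nat}
$$\psi_x(f)=\psi_{\theta(z)}(f)=\psi_z(f_0)=\psi(\xi).$$
Since $u_{\OP{id}}$ is integrable, it follows that
$$\lim_{p\to\infty}\frac1p\int_{U^5}u_{f^p}\,d\nu=5!\,\psi(\xi)\prod_{i=1}^5\mu(U_i).$$
Now apply Proposition \ref{P:key} to $E=X\setminus U^5$:
$$\Bigl|\C G(q)(f_\epsilon)-5!\,\psi(\xi)\prod_{i=1}^5\mu(U_i)\Bigr|\leq C\,\bigl(1-\mu(U)^5\bigr)\,h(f_0).$$
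Neither $C$ nor $f_0$ depends on $\epsilon$, so the right-hand side tends to zero.
\end{proof}

\section{Crossings of arcs}\label{S:crossings}

Fix $q\in Z$. Let $B$ be the maximum of $|q|$ over pairs of arcs with disjoint interiors. It is finite, because these pairs fall into finitely many orbits. Put $C=B+D$.

\begin{lemma}\label{L:log}
Let $\alpha,\beta$ be arcs of $(\Sigma,x)$ which have no common endpoint and meet transversally in $k$ points. Then
$$|q_x(\alpha,\beta)|\leq C\bigl(2+\log(1+k)\bigr).$$
\end{lemma}

\begin{proof}
It suffices to show, by induction on $j\geq0$, that $|q_x(\alpha,\beta)|\leq C(1+j)$ whenever $k<2^j$. For $j=0$ the arcs are disjoint and this is clear.

Let $j\geq1$, and let $x_*$ be the point of $x$ which lies on neither arc. An arc and finitely many points do not separate $\Sigma$. So there is an embedded path from $x_*$ to the interior of $\beta$ which avoids $\alpha$ and the other points of $x$. Stop it when it first meets $\beta$. The meeting point cuts $\beta$ into two parts, one of which contains at most $k/2$ crossings. Continue the path alongside that part, slightly off $\beta$, up to its endpoint in $x$.

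We obtain an arc $\gamma$ whose interior is disjoint from $\beta$. It has no common endpoint with $\alpha$, and crosses $\alpha$ at most $k/2<2^{j-1}$ times. Hence
$$|q_x(\alpha,\beta)|\leq|q_x(\alpha,\gamma)|+|q_x(\gamma,\beta)|+D\leq Cj+B+D.\qedhere$$
\end{proof}

For $f\in\C D$, let $k_f(x)$ be the number of points of $f\alpha_x\cap\beta_{f(x)}$, and let $A(f)$ be the area of the graph of $f$ in $\Sigma\times\Sigma$. The area element of the graph is $\sqrt{\det(I+df^*df)}\geq\max\{1,\|df\|\}$.

\begin{lemma}\label{L:crofton}
There is a constant $C_0$ such that, for every $f\in\C D$, the arcs $f\alpha_x$ and $\beta_{f(x)}$ are transverse for almost every $x$, and
$$\int_X(1+k_f)\,d\nu\leq C_0\,A(f).$$
\end{lemma}

\begin{proof}
Let $R$ be the diameter of $\Sigma$. For a unit tangent vector $v$, let $\sigma_v\colon[0,R]\to\Sigma$ be the geodesic with initial velocity $v$. We integrate over unit vectors with respect to the Liouville measure, which the geodesic flow preserves.

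Let $c$ be an immersed path of length $l(c)$, and let $n(c,\sigma_w)$ count the pairs $(s,t)$ with $c(s)=\sigma_w(t)$. The Crofton formula \cite{San} says that almost every $\sigma_w$ is transverse to $c$, and that
$$\int n(c,\sigma_w)\,dw=4R\,l(c).$$
Indeed, parametrize $c$ by length, take the unit vector at $c(s)$ which makes the angle $\vartheta$ with $c$, and flow it backwards for time $t\in[0,R]$. The resulting map of $(s,\vartheta,t)$ has Jacobian $|\sin\vartheta|$, and the claims are Sard's theorem and the area formula for this map.

Taking $c=f\sigma_v$ and using the invariance of the Liouville measure, we get
$$\iint n(f\sigma_v,\sigma_w)\,dw\,dv=4R\int l(f\sigma_v)\,dv=4R^2\int|df(v)|\,dv\leq8\pi R^2A(f).$$

Now let $x$ be distributed according to $\nu$, and let $v$ and $w$ be the initial unit vectors of $\alpha_x$ and $\beta_{f(x)}$. These arcs are initial parts of $\sigma_v$ and $\sigma_w$, so $k_f(x)\leq n(f\sigma_v,\sigma_w)$. Since $f$ preserves $\mu$, the points $x_1,x_2,f(x_3),f(x_4)$ are independent with law $\mu$. Hence $v$ and $w$ are independent, with a common law that does not depend on $f$. This law has bounded density with respect to the Liouville measure, because $\mu$ has bounded density and geodesic polar coordinates have bounded Jacobian up to radius $R$. Transversality and the bound on $\int k_f\,d\nu$ follow. The added $1$ is harmless, since $A(f)$ is at least the area of $\Sigma$.
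\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
Put $M=C_0A(f)$. Since $\log t\leq t$ for $t>0$, we have $\log(1+k_f)\leq\log M+(1+k_f)/M$. Lemmas \ref{L:log} and \ref{L:crofton} therefore give
\begin{equation}\label{E:local}
\int_E|u_f|\,d\nu\leq C\bigl(\nu(E)\log(C_0A(f))+3\bigr).
\end{equation}
In particular, $u_f$ is integrable.

Yomdin's theorem \cite[Theorem 1.4]{Yom} states that if $F$ is a $C^\infty$ diffeomorphism of a compact Riemannian manifold and $Y$ is a compact smooth submanifold, then $\limsup_p\frac1p\log\OP{vol}(F^p(Y))\leq h(F)$. Take $F=\OP{id}\times f$ on $\Sigma\times\Sigma$, and let $Y$ be the diagonal. Then $h(F)=h(f)$ and $F^p(Y)$ is the graph of $f^p$, so
\begin{equation}\label{E:yomdin}
\limsup_{p\to\infty}\frac{\log A(f^p)}{p}\leq h(f).
\end{equation}
It remains to apply \eqref{E:local} to $f^p$ and divide by $p$.
\end{proof}

\section{Mapping class groups}\label{S:MCG}

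We now need a supply of quasi-cocycles. The surface $\Sigma\setminus z$ has five punctures, so it is non-sporadic in every genus. By Masur--Minsky \cite{MM}, its curve graph is hyperbolic and pseudo-Anosov classes act on it hyperbolically. We use the construction of Bestvina and Fujiwara in the following form.

\begin{theorem}[\cite{BF}]\label{T:BF}
Let $\eta_1,\eta_2\in\Gamma$ be pseudo-Anosov classes such that no positive power of $\eta_1$ is conjugate to a power of $\eta_2$, and let $o$ be a vertex of the curve graph. Then there are elements $\xi_1,\xi_2,\dots$ of the normal closure of $\{\eta_1,\eta_2\}$, and $\Gamma$-invariant real functions $q_1,q_2,\dots$ on pairs of vertices, with the following property. The function $\xi\mapsto q_i(o,\xi o)$ is a quasimorphism on $\Gamma$, which is unbounded on $\langle\xi_i\rangle$ and vanishes on $\langle\xi_j\rangle$ for $j<i$.
\end{theorem}

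This is what the proof of \cite[Theorem 1]{BF} establishes. In the notation of that paper, Propositions 11 and 6(4) give $\eta_1\not\sim\eta_2^{\pm1}$, which implies the hypotheses of Theorem 1 there. The $\xi_i$ are the words of Proposition 2, and the $q_i$ are the counting functions $c_w-c_{w^{-1}}$ of Propositions 4 and 5.

\begin{corollary}\label{C:BF}
There are $q_1,q_2,\dots\in Z$ and $\xi_1,\xi_2,\dots\in N$ such that the associated homogeneous quasimorphisms satisfy $\psi_i(\xi_i)\neq0$ and $\psi_i(\xi_j)=0$ for $j<i$.
\end{corollary}

\begin{proof}
Choose an arc $a$, and let $b$ be its image under a high power of a pseudo-Anosov class. Then the curves $\partial a$ and $\partial b$ fill $\Sigma\setminus z$. Let $m$ be their intersection number and let $t_a,t_b\in N$ be the Dehn twists about them. By Thurston's construction \cite[Theorem 14.1]{FM}, for $k\geq1$ the class $t_a^kt_b^{-1}$ is pseudo-Anosov, and its stretch factor $\lambda_k>1$ satisfies
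$$\lambda_k+\lambda_k^{-1}=2+km^2.$$
Thus $\lambda_k$ is a unit of the quadratic field $\B Q(\sqrt{k(km^2+4)})$, and its positive powers are irrational. Let $k>m^2+4$ be a prime. It divides $k(km^2+4)(m^2+4)$ exactly once, so the fields of $\lambda_1$ and $\lambda_k$ are different and meet only in $\B Q$. Hence $\lambda_1$ and $\lambda_k$ have no common positive power.

Conjugate classes have equal stretch factors, so Theorem \ref{T:BF} applies to $\eta_1=t_at_b^{-1}$, $\eta_2=t_a^kt_b^{-1}$ and $o=\partial a$. The elements $\xi_i$ lie in $N$, since $N$ is normal. Pull the functions $q_i$ back to $\C A(z)$ by the equivariant map $\partial$. Every arc has the form $\xi a$, and $q_i(\xi o,\xi'o)=q_i(o,\xi^{-1}\xi'o)$. So \eqref{E:qc} is just the quasimorphism inequality.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Take $q_i$ and $\xi_i$ from Corollary \ref{C:BF}. Let $q=\sum c_iq_i$ be a non-trivial finite linear combination, and let $j$ be the least index with $c_j\neq0$. Then $\psi(\xi_j)=c_j\psi_j(\xi_j)\neq0$. By Theorem \ref{T:nonzero}, $\C G(q)$ does not vanish on $\OP{Ham}(S)$.

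Each of the three groups $G$ satisfies $\OP{Ham}(S)\subset G\subset\C D$. So the restrictions of $\C G(q_1),\C G(q_2),\dots$ to $G$ are linearly independent. By \eqref{E:lip}, every element of their span is Lipschitz with respect to the entropy.\qed

\section{Final remarks}\label{S:rem}

\begin{enumerate}
\item The proof applies to every group between $\OP{Ham}(S)$ and $\C D$. In particular it covers the convention in which all diffeomorphisms are the identity on a collar of $\partial S$ fixed in advance: replace $S$ by the complement of the open collar.

\item Let $\Psi$ be as in Theorem \ref{T:main}, with defect $D_\Psi$. If $f^p$ is a product of $k$ elements of $G$ of zero entropy, then $p\,|\Psi(f)|\leq kD_\Psi$. This is how the unboundedness of the entropy norm is deduced in \cite{BM}, and the deduction applies unchanged.

\item Hyperbolicity enters only in Section \ref{S:MCG}. Let $\psi\in Q(\Gamma)$ be any quasimorphism which vanishes on the stabilizer of an arc $a$. Then
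$$q(b,c)=\sup\{\psi(\xi^{-1}\xi')\mid \xi a=b,\ \xi'a=c\}$$
is a quasi-cocycle with homogenization $\psi$. So every such $\psi$ gives a quasimorphism satisfying \eqref{E:lip}, which is non-trivial on $\OP{Ham}(S)$ whenever $\psi$ is non-trivial on $N$.
\end{enumerate}

\end{document}
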